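\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\STR}{\mathrm{STRIPS}^1_1}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Short Plans and a Trichotomy for STRIPS\\ with Simultaneous Unary Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study propositional STRIPS planning with single-effect actions under the
\emph{step semantics}, in which any set of applicable actions with consistent
effects may be applied at once. We show that if each action has at most one
precondition, then every solvable instance with $n$ variables has a plan with
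$O(n^8)$ action applications. This is the small solution hypothesis for $\STR$
under the step semantics. It yields a trichotomy: plan existence is in P,
NP-complete or PSPACE-complete when actions may have zero, one, or two or more
preconditions, respectively. We do not settle the hypothesis for sequential
plans. We prove it for instances with no cycle of actions that disable one
another, and for all instances if one action at a time may be delayed between
its test and its effect.
\end{abstract}

\section{Introduction}

Deciding whether a propositional STRIPS instance has a plan is PSPACE-complete
\cite{byl94}. It stays so when every action has one effect and two
preconditions \cite{jjl14}. For the class $\STR$, whose actions have one effect
and one precondition, Bylander \cite{byl94} proved NP-hardness, and membership
in NP has been open since. Edelkamp, Fink, Gregor, Jonsson and Nebel
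\cite{efgjn26} give experimental support for the \emph{small solution
hypothesis}, which says that solvable $\STR$ instances have plans of polynomial
length. The upper bound they prove, under a mild assumption on the actions, is
$3\cdot 2^{n-2}$ for $n\geq 16$ variables.

In this paper we prove the hypothesis for the semantics in which actions may be
applied simultaneously. All preconditions are tested in the current state, and
then all effects take place. This is the step semantics of Petri nets with read
arcs \cite{jk93} and the generalized asynchronous updating of Boolean networks
\cite{chkpt20}. We obtain plans of size $O(n^8)$ with no assumption on the
instance (Theorem~\ref{thm:short}). To our knowledge, no subexponential bound
for all instances was known in either semantics. Reachability under this
semantics is PSPACE-complete in general \cite{pkch20}. We show that two
preconditions already suffice for that, which gives a complete classification
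by the number of preconditions (Theorem~\ref{thm:tri}).

The closest earlier result is Nebel's theorem that multi-agent pathfinding on
directed graphs has polynomial solutions, with or without synchronous rotations
\cite{neb24}. It builds on the undirected case \cite{kms84}. We also move
tokens on a digraph, the literal graph of \cite{efgjn26}, and we follow Nebel
in cutting a solution at the moments when a token leaves a strongly connected
component. In pathfinding there are few such moments, because the components
are fixed. Here a token that cannot return to its position blocks a variable.
That breaks up other components and confines further tokens, and the components
form again when it moves on. The main work is to show that this cascade cannot
multiply the number of moves (Lemmas~\ref{lem:routes}--\ref{lem:count}).

Our steps need not be serializable, unlike the parallel plans used in planning
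as satisfiability \cite{rhn06}. For this reason our result falls short of the
original question, which concerns sequential plans and remains open.
Section~\ref{sec:seq} states what does follow for such plans.

\section{Preliminaries}

We write $\ol{\ell}$ for the complement of a literal $\ell$, and $\ol{U}$ for
the set of complements of the literals in $U$. A \emph{state} is a maximal
consistent set of literals. An \emph{action} $P\Rightarrow e$ consists of a set
$P$ of literals, its preconditions, and a literal $e$, its effect. An
\emph{instance} consists of a finite set of variables, a set of actions, an
initial state $s_0$ and a consistent set $\gamma$ of goal literals.

There is a \emph{step} from $s$ to $s'\neq s$ if every literal of
$s'\setminus s$ is the effect of an action whose preconditions belong to $s$.
The \emph{size} of the step is $|s'\setminus s|$. A \emph{plan} is a sequence
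of steps from $s_0$ to a state containing $\gamma$, and its size is the sum of
their sizes. A plan is \emph{sequential} if all its steps have size one. We
denote by $\PE_k$ the problem of deciding whether an instance with at most $k$
preconditions per action has a plan.

Until the end of Section~\ref{sec:gen}, every action has at most one
precondition. We add a variable $\top$ that is true in $s_0$ and that no action
changes. We replace the actions $\emptyset\Rightarrow e$ and
$\ol{e}\Rightarrow e$ by $\top\Rightarrow e$, and we discard the actions
$e\Rightarrow e$. Plans are not affected. Let $n$ be the resulting number of
variables. Let $G$ be the digraph on the $2n$ literals with an arc $e\to p$ for
every action $p\Rightarrow e$. It has no loops. Paths and cycles are always
directed.

We reason backwards from the goal. A \emph{configuration} is a consistent set
of literals, each carrying a \emph{token}. In a \emph{transition}, one or more
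tokens simultaneously \emph{move} along one arc each, and the resulting set of
literals must be consistent. Tokens that end on the same literal \emph{merge}:
one survives and the others are \emph{absorbed}. A \emph{run} is a sequence of
transitions, and its \emph{cost} is its number of moves. A configuration has at
most $n$ tokens, so a transition costs at most $n$.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item There is a plan of size at most $m$ if and only if there is a run of cost
at most $m$ from $\gamma$ to a subset of $s_0$.
\item If a run of cost $m$ leads from $C$ to $D$ and $C'\subseteq C$, then a
run of cost at most $m$ leads from $C'$ to a subset of $D$.
\end{enumerate}
\end{lemma}
\pf (1) Consider a step from $s$ to $s'$ and a configuration $C\subseteq s'$.
Move each token of $C\setminus s$ to the precondition of the action that
produced its literal. This gives a subset of $s$, at a cost not exceeding the
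size of the step. Conversely, let a transition lead from $C$ to a subset of a
state $s$. Every literal of $C\setminus s$ is then the effect of an action
applicable in $s$. Making these literals true gives a state containing $C$, and
their number is at most the cost of the transition. Both implications follow by
induction.

(2) Erase the tokens that do not come from $C'$. \eop

The next lemma provides our basic operation. It holds in every loopless digraph
whose nodes are literals.

\begin{lemma}\label{lem:push}
Suppose that some tokens are declared \emph{active}, and that each of them has
a \emph{target}, which is an out-neighbour of its literal. Suppose that no
target is the complement of the literal of an inactive token. Then any active
token $a$ can be \emph{pushed}: there is a run of cost at most $n$ in which $a$
moves to its target, every other active token stays or moves to its target, and
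the inactive tokens stay. Tokens that move, including $a$, may be absorbed. If
the targets are distinct and unoccupied, the run is a single transition without
merges.
\end{lemma}
\pf Let $a_0=a$, and let $a_{i+1}$ be the token on the complement of the target
of $a_i$. Stop at $a_j$ when there is no such token or it has already occurred.
All of $a_0,\ldots,a_j$ are active. Let $t$ be the target of $a_j$.

If $t$ is unoccupied, move $a_0,\ldots,a_j$ simultaneously. For $i<j$, the
token $a_i$ replaces $a_{i+1}$ on its variable. The variable of $t$ was empty,
or is vacated by $a_0$, or is entered by some $a_i$, $i<j$, whose target is
also $t$. So the result is consistent. If $t$ is occupied, first move $a_j$ to
$t$, where it is absorbed. The variable that $a_j$ occupied is now empty, and
we move $a_0,\ldots,a_{j-1}$ simultaneously. \eop

\section{The Case of Strongly Connected Territories}

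A \emph{system} is a collection of pairwise disjoint sets of literals, called
\emph{territories}, each inducing a strongly connected subgraph with at least
two nodes. A configuration \emph{of the system} has at least one token in each
territory and no other tokens. It is \emph{thin} if it has exactly one token in
each territory. In this section every token stays in its territory.

Two distinct territories are \emph{adjacent} if they contain complementary
literals. This defines the \emph{components} of a system. Different components
have no variable in common, so their tokens move independently. A literal of a
territory is \emph{private} if its complement lies in no territory. A
\emph{ring system} is a connected system that has no private literal and in
which every territory induces a simple cycle.

\begin{lemma}\label{lem:thin}
Every thin configuration of a system can be reached from every other one at
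cost at most $4n^3$.
\end{lemma}
\pf In this proof a territory may carry any loopless strongly connected digraph
with at least two nodes, and all configurations are thin.

Let $K$ and $K'$ be adjacent, with $\ell\in K$ and $\ol{\ell}\in K'$. To
\emph{contract} the variable of $\ell$, we replace $K$ and $K'$ by one
territory on $(K\cup K')\setminus\{\ell,\ol{\ell}\}$. It keeps the old arcs. In
addition, it has an arc $u\to w$ whenever $u\to\ell$ and $\ol{\ell}\to w$, or
$u\to\ol{\ell}$ and $\ell\to w$. Every node of $K\setminus\{\ell\}$ reaches an
in-neighbour of $\ell$, and is reached from an out-neighbour of $\ell$, without
passing through $\ell$. The same holds in $K'$ for $\ol{\ell}$. Hence the new
territory is strongly connected.

Configurations of the contracted system correspond to the configurations of the
old one in which the variable of $\ell$ is occupied. A token on
$u\in K\setminus\{\ell\}$ stands for tokens on $u$ and $\ol{\ell}$. A token on
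$w\in K'\setminus\{\ol{\ell}\}$ stands for tokens on $\ell$ and $w$. A move
along a new arc stands for the two moves that define it, made simultaneously.
Thus every transition of the contracted system is a transition of the old one.

Fix a sequence of contractions after which no two territories are adjacent, and
fix a literal in each final territory. These choices determine a configuration
$C^*$ of the original system. We reach $C^*$ from an arbitrary configuration as
follows. Before each contraction, we push the token of $K$ along a path to
$\ell$, giving all other tokens arbitrary targets in their territories. By
Lemma~\ref{lem:push} this takes at most $2n$ transitions. We then continue in
the contracted system. At the end the territories have no variable in common,
and the tokens walk to the fixed literals in at most $2n$ transitions. There
are fewer than $n$ contractions. So we use at most $2n^2$ transitions of the
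original system, at cost at most $2n^3$.

Contraction commutes with reversing all arcs. Hence every configuration also
reaches $C^*$ in the reversed system at cost at most $2n^3$. That run has no
merges, so it can be read backwards as a run from $C^*$. \eop

\begin{lemma}\label{lem:collapse}
In a connected system that is not a ring system, every thin configuration can
be reached from every configuration at cost $O(n^3)$.
\end{lemma}
\pf By Lemma~\ref{lem:thin} it suffices to reach one thin configuration. We
\emph{park} the territories one at a time. To park $K$ at $\ell\in K$, we choose
for each token of $K$ a path in $K$ to $\ell$. We push these tokens along their
paths until only one is left, on $\ell$. A token on $\ell$ is inactive, and so
are the tokens of the territories parked earlier. The tokens of the remaining
territories are active, with targets in their own territories. The pushes are
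allowed as long as no target is $\ol{\ell}$ or the complement of the literal of
a parked token. A token needs at most $2n$ pushes, so all parkings together
cost $O(n^3)$.

Suppose that at least one territory is parked, and that
\begin{quote}
$(*)$\quad no unparked territory contains the complement of the literal of a
parked token.
\end{quote}
If an unparked territory contains a literal whose complement lies in a parked
territory, we can park it at that literal, and $(*)$ still holds. By
connectivity we can park all territories. It remains to establish $(*)$.

If there is a private literal, we park its territory there. Otherwise some
territory $K$ does not induce a simple cycle. It contains a cycle $Y$ that
misses a literal of $K$, because a cycle through all of $K$ would have a chord.
Choose an arc from $Y$ to a literal $e\in K\setminus Y$. We push the tokens of
$K$ onto $Y$, at cost $O(n^3)$. A token that has reached $Y$ takes its targets
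along $Y$ until $K$ is parked. To park $K$ at $e$ we use $Y$ and the chosen
arc.

If $\ol{e}\in Y$, we park $K$ at $\ol{e}$ along $Y$. If
$\ol{e}\in K\setminus Y$, we park $K$ at $e$. In both cases $(*)$ holds.

Assume now that $\ol{e}$ lies in a territory $K'\neq K$. Let $\calP$ be the
component of $K'$ in the system with $K$ removed. As $e$ is not used, we can
park $K'$ at $\ol{e}$. We then park the other territories of $\calP$, each at a
literal whose complement lies in a territory of $\calP$ parked before. The
complement of the literal of each parked token is now $e$ or lies in $\calP$.

If some $\ell\in Y$ has its complement in $\calP$, we park $K$ at $\ell$ along
$Y$. Otherwise, the tokens outside $\calP$ use no variable of $\calP$. We push
the token on $\ol{e}$ once, with only the tokens of $\calP$ active, and regard
them as parked in their new positions. The complements of these positions lie
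in $\calP$ or in $K\setminus(Y\cup\{e\})$. So we can park $K$ at $e$. In both
cases $(*)$ holds afterwards. \eop

\section{The General Case}\label{sec:gen}

We call a run from $C$ to $D$ \emph{tight} if it has no merges and no cheaper
run leads from $C$ to a subset of $D$. A \emph{visit} is a maximal interval of
time that a token spends on one literal. In a run without merges, the visits to
the two literals of a variable are disjoint in time. We write $w^-$ and $w^+$
for the visits to the same variable that immediately precede and follow $w$, if
they exist.

\begin{lemma}\label{lem:tight}
Every tight run has the following properties.
\begin{enumerate}
\item Consecutive visits to a variable are to complementary literals.
\item Let $X$ be a nonempty set of tokens, and let $w_b$ be the visit that
$b\in X$ makes at a fixed time $T$. It is impossible that, for every $b\in X$,
both $w_b^-$ and $w_b^+$ exist and $w_b^-$ is made by a token of $X$.
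\end{enumerate}
\end{lemma}
\pf (1) Suppose that $w$ and $w^+$ are visits to the same literal. Let the
token making $w$ stay there until $w^+$ begins, and then follow the path of the
token making $w^+$. This gives a cheaper run to a subset of the last
configuration.

(2) Suppose otherwise, and let $c(b)$ be the token making $w_b^-$. Replacing
$X$ by a cycle of $c$, we may assume that $c$ permutes $X$. By (1), $w_b^-$ and
$w_b^+$ are visits to the same literal. For each $b\in X$, let $c(b)$ wait on
that literal until $w_b^+$ begins. From then on it follows the original path of
the token making $w_b^+$. The tokens outside $X$ behave as before.

The waiting tokens are on distinct variables. The only original visit that
could conflict with the waiting token $c(b)$ is $w_b$, and no token makes that
visit any more. Indeed, $b$ itself stops at the visit $w^-_{c^{-1}(b)}$, which
ends before $T$. A token that takes over the path of $b$ does so at a visit
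that begins after $T$, hence after $w_b$. We therefore have a run to a subset
of the last configuration. Its moves are moves of the original run, and the
moves ending the visits $w_b^-$ are missing. This contradicts tightness. \eop

\begin{lemma}\label{lem:ring}
Suppose that, during a segment of a tight run, the tokens of a ring system stay
in their territories and no other token visits their variables. Then they make
$O(n^2)$ moves in that segment.
\end{lemma}
\pf In any part of the segment, let $I(\ell)$ be the number of moves into
$\ell$. If $\ell\to\ell'$ is an arc of a territory, the moves into $\ell'$ are
the moves out of $\ell$, so $|I(\ell)-I(\ell')|\leq 1$. By
Lemma~\ref{lem:tight}(1), $|I(\ell)-I(\ol{\ell})|\leq 1$. The system is
connected, so any two values of $I$ on it differ by less than $2n$.

Suppose that some literal is entered $4n+2$ times in the segment, and let $T$
be the time of entry number $2n+1$. Then, within the segment, every literal of
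the system is entered at least twice up to $T$ and at least twice after $T$.
This contradicts Lemma~\ref{lem:tight}(2), with $X$ the set of tokens of the
system. \eop

We now separate the tokens that cannot return to their positions. For a set $Z$
of literals, let $G-Z$ be $G$ with the literals of $Z\cup\ol{Z}$ deleted. Given
a configuration $C$, start with $Z=\emptyset$. As long as some literal of
$C\setminus Z$ lies on no cycle of $G-Z$, add it to $Z$. The resulting set
$Z=Z(C)$ does not depend on the order of additions. Its literals and their
tokens are \emph{frozen}, and the other tokens are \emph{free}. The strongly
connected components of $G-Z$ that contain free tokens form a system
$\calS(C)$, and $C\setminus Z$ is a configuration of that system.

We call $C$ \emph{reducible} if a run of cost at most $\kappa n^4$ leads from
$C$ to a proper subset of $C$. Here $\kappa$ is an absolute constant, large
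enough for the proofs of the next two lemmas.

\begin{lemma}\label{lem:comp}
If $C$ is irreducible, then every component of $\calS(C)$ is a ring system or
has exactly one token in each territory.
\end{lemma}
\pf Otherwise Lemma~\ref{lem:collapse} takes the tokens of some component to a
thin proper subset of their positions. \eop

A \emph{link} is a walk in $G$ of positive length whose two ends lie in
$Z\cup\ol{Z}$ and whose other literals do not. A link can be shortened to at
most $2n$ arcs without changing its ends.

\begin{lemma}\label{lem:routes}
Let $z_1,\ldots,z_r$, $r\geq 1$, be distinct literals of $Z=Z(C)$, and let
$z_{r+1}=z_1$. Suppose that for each $i$ there is a walk $R_i$ from $z_i$ to a
literal of $Z\setminus\{z_1\}$ that is either a link, or a link to
$\ol{z_{i+1}}$ followed by a link. Then $C$ is reducible.
\end{lemma}
\pf We may assume that each $R_i$ has at most $4n$ arcs. Call a territory of
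$\calS(C)$ \emph{touched} if it meets some $R_i$. We assign targets as follows.
\begin{itemize}
\item The token on $z_i$ is \emph{on route $i$} and follows $R_i$. The other
frozen tokens are inactive.
\item A token in a touched territory is put on route $i$ for some $R_i$ that
meets the territory. It walks inside the territory to $R_i$ and then follows
$R_i$.
\item The tokens in untouched territories are active, with targets in their own
territories.
\item A token that finishes its route on a literal $z_j$ that is not
\emph{closed} starts route $j$. Any other token that finishes its route becomes
inactive. Initially no $z_j$ is closed.
\end{itemize}
We proceed in stages $i=1,\ldots,r$. In stage $i$ we push tokens on route $i$
until none is left. Then, if $i<r$, we close $z_{i+1}$. A token standing on
$z_{i+1}$ at that moment leaves its route and becomes inactive.

No token starts route $i$ during or after stage $i$. For $i=1$ this is because
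no route ends in $z_1$, and for $i>1$ because $z_i$ is closed. So each stage
needs at most $6n^2$ pushes, and only routes $i,\ldots,r$ are in use in stage
$i$. The only literals of $\ol{Z}$ on these routes are among
$\ol{z_{i+1}},\ldots,\ol{z_{r+1}}$. The inactive tokens stand on
$z_2,\ldots,z_i$ or on $Z\setminus\{z_1,\ldots,z_r\}$. Hence
Lemma~\ref{lem:push} applies throughout, and the stages cost $O(n^4)$.

After the last stage, all tokens outside the untouched territories stand on
$Z\setminus\{z_1\}$. The untouched territories form a system, and each still
contains a token. Let $\calK$ be a component of this system in which some token
has moved. Every push starts with a token on a route. So, in the chain of some
push, a token of $\calK$ stood on the complement of the target of a token
outside $\calK$. The latter token was on a route, since different components
have no variable in common. Its target therefore lies in no untouched
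territory, and $\calK$ has a private literal. By Lemma~\ref{lem:collapse}, we
can bring the tokens of $\calK$ to a thin subset of their positions in $C$.
Doing so for all such components costs $O(n^4)$ and gives a subset of
$C\setminus\{z_1\}$. \eop

For $z,z'\in Z$ we write $z\triangleright z'$ if there is a link from $z$ to
$\ol{z'}$. We let $Z_0$ be the set of all $z\in Z$ for which there is a link
from $\ol{z}$ to a literal of $Z$.

\begin{lemma}\label{lem:acyclic}
If $C$ is irreducible, then
\begin{enumerate}
\item no link leads from $Z$ to $Z$, and
\item the relation $\triangleright$ has no cycle, not even a loop, within $Z_0$.
\end{enumerate}
\end{lemma}
\pf (1) A link from $z$ to itself contains a cycle through $z$ that avoids the
other variables of $Z$. Then $z$ could not have been frozen. A link between
distinct literals of $Z$ is excluded by Lemma~\ref{lem:routes} with $r=1$.

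(2) Let $z_1\triangleright\cdots\triangleright z_r\triangleright z_1$ be a
cycle of distinct literals of $Z_0$. Extend a link from $z_i$ to
$\ol{z_{i+1}}$ by a link to $Z$, and call the result $R_i$. If some $z_j$ is
the end of no $R_i$, we renumber the cycle so that $j=1$, and
Lemma~\ref{lem:routes} gives a contradiction. Otherwise the walks $R_i$ permute
$z_1,\ldots,z_r$. Each $z_i$ then lies on a closed walk that avoids the
variables of $Z\setminus\{z_1,\ldots,z_r\}$. So the first of these literals to
be frozen lay on a cycle at that moment, again a contradiction. \eop

The next lemma is the key estimate. It uses the structure of a single
configuration to bound the number of visits in the whole run.

\begin{lemma}\label{lem:count}
Let $C$ be an irreducible configuration of a tight run. Every literal
$z\in Z=Z(C)$ is visited at most $5n$ times in that run.
\end{lemma}
\pf Let $N(U)$ be the number of visits to the literals of $U$. By
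Lemma~\ref{lem:tight}(1), $|N(\ell)-N(\ol{\ell})|\leq 1$ for every $\ell$.
On the path of each token, consider only the visits to $Z\cup\ol{Z}$. The words
``follow'' and ``last'' refer to these sequences. Consecutive visits in them
are joined by links, and at most $n$ visits are last.

By Lemma~\ref{lem:acyclic}(1), every visit to $Z$ that is not last is followed
by a visit to $\ol{Z}$. Since $N(\ol{Z})\leq N(Z)+n$, at most $2n$ visits to
$\ol{Z}$ do not follow a visit to $Z$. If $u\in Z\setminus Z_0$, then every
visit to $\ol{u}$ that is not last is followed by one of these $2n$ visits.
Hence
\[
N(\ol{Z\setminus Z_0})\leq 3n .
\]
This proves the lemma for $z\notin Z_0$.

Let $z\in Z_0$. Let $U$ consist of $z$ and all literals reachable from $z$ by
$\triangleright$ within $Z_0$. By Lemma~\ref{lem:acyclic}(2), a visit to $U$
that is not last is followed by a visit to some $\ol{u}$ with
$u\in U\setminus\{z\}$ or $u\in Z\setminus Z_0$. Therefore
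\[
N(U)\leq n+N(\ol{U\setminus\{z\}})+3n\leq N(U\setminus\{z\})+5n ,
\]
and so $N(z)\leq 5n$. \eop

\begin{proposition}\label{prop:tight}
A tight run whose configurations are all irreducible has cost $O(n^7)$.
\end{proposition}
\pf Call a transition \emph{major} if it moves a token that is frozen just
before it. By Lemma~\ref{lem:count} there are at most $10n^2$ major
transitions. Call any other transition \emph{minor} if it changes $Z$ or takes
a free token out of its territory.

Between two major transitions, frozen tokens remain frozen, so $Z$ changes at
most $n$ times. Free tokens move inside $G-Z$, as there are no merges. The set
of literals that a free token can reach in $G-Z$ never grows, and it shrinks
when the token leaves its territory. Thus there are at most $n+2n^2$ minor
transitions between two major ones. The same holds before the first and after
the last major transition.

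The major and minor transitions cost $O(n^5)$ in total. They divide the rest of
the run into $O(n^4)$ segments. Within a segment, $Z$ and the system $\calS$
are constant and every free token stays in its territory. The components with
one token per territory together make at most $4n^3$ moves in the segment.
Otherwise we could replace these moves using Lemma~\ref{lem:thin}, leaving the
other components alone, and contradict tightness. The other components are ring
systems, by Lemma~\ref{lem:comp}. By Lemma~\ref{lem:ring}, each makes $O(n^2)$
moves. So each segment costs $O(n^3)$. \eop

We can now prove the main result of the paper.

\begin{theorem}\label{thm:short}
If an instance with $n$ variables and at most one precondition per action has a
plan, then it has a plan of size $O(n^8)$.
\end{theorem}
\pf Call a configuration \emph{solvable} if some run leads from it to a subset
of $s_0$. By Lemma~\ref{lem:reg}(2), subsets of solvable configurations are
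solvable. Let $C$ be solvable. Call a solvable configuration \emph{final} if it
is a subset of $s_0$, or has fewer tokens than $C$, or is reducible.

Take a cheapest run from $C$ to a final configuration. If it is not empty,
delete its last transition, obtaining a run $\rho$ from $C$ to some $D$. All
configurations of $\rho$ are solvable and none is final. So $\rho$ has no
merges and its configurations are irreducible. It is also tight. Indeed, a
cheaper run to $D$ could be completed by the deleted transition, and a proper
subset of $D$ is itself final. By Proposition~\ref{prop:tight}, $\rho$ costs
$O(n^7)$.

If the final configuration is reducible, we reduce it at cost $O(n^4)$. Thus,
at cost $O(n^7)$, we get from $C$ to a subset of $s_0$ or to a solvable
configuration with fewer tokens. We start from $\gamma$ and repeat this at most
$n$ times. The theorem follows by Lemma~\ref{lem:reg}(1). \eop

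\section{The Complexity of Plan Existence}

We turn to lower bounds. Bylander's NP-hardness proof relies on pairs of
actions that disable each other. A step may apply both actions of such a pair,
so we need a different reduction.

\begin{lemma}\label{lem:np}
The problem $\PE_1$ is $\mathrm{NP}$-hard.
\end{lemma}
\pf Let $\varphi$ be a CNF formula. Two occurrences of literals in $\varphi$
\emph{clash} if the literals are complementary. We introduce a variable $c_j$
for each clause. For each ordered pair $(o,o')$ of clashing occurrences we
introduce variables $a_{o,o'}$ and $b_{o,o'}$. In $s_0$ the variables $c_j$ are
false and all others, including $\top$, are true. The goal consists of all
$c_j$ and all $a_{o,o'}$.

We specify the actions by the graph $G$. It has the arcs
$a_{o,o'}\to b_{o,o'}$. For each occurrence $o$ in clause $j$, it also has a
path from $c_j$ to $\top$. This path passes first through all literals
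$\ol{a_{o,o'}}$ and then through all literals $\ol{b_{o',o}}$, where $o'$ ranges
over the occurrences that clash with $o$. The paths are internally disjoint.

In a run from $\gamma$ to a subset of $s_0$, the token starting on $c_j$ must
follow one of these paths to $\top$. It thereby selects an occurrence in clause
$j$. Suppose that two selected occurrences $o$ and $o'$ clash. By symmetry,
assume that $\ol{a_{o,o'}}$ is reached no later than $\ol{a_{o',o}}$. From that
time on, the token that started on $a_{o,o'}$ stands on $b_{o,o'}$. But the
path of $o'$ contains $\ol{b_{o,o'}}$ after $\ol{a_{o',o}}$, a contradiction.
So the selected literals are consistent, and $\varphi$ is satisfiable.

Conversely, given a satisfying assignment, select a true occurrence in each
clause. For each selected $o$, move all tokens on literals $a_{o,o'}$ to
$b_{o,o'}$. The selected paths are then unobstructed, and the tokens on the
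$c_j$ can walk to $\top$. The claim follows by Lemma~\ref{lem:reg}(1). \eop

The next proof combines two standard devices, dual-rail coding and a Johnson
counter.

\begin{lemma}\label{lem:pspace}
The problem $\PE_2$ is $\mathrm{PSPACE}$-hard.
\end{lemma}
\pf Let $f\colon\{0,1\}^m\to\{0,1\}^m$ be given by a circuit with binary gates,
inputs $x_1,\ldots,x_m$ and outputs $o_1,\ldots,o_m$, and let
$\alpha\in\{0,1\}^m$. It is PSPACE-hard to decide whether some iterate
$f^t(\alpha)$, $t\geq 0$, has first bit $1$, since $f$ can be the transition
function of a space-bounded Turing machine.

For each input or gate $g$ and each bit $b$ we introduce a \emph{node variable}
$g^b$. Let $u_1,\ldots,u_q$ list the node variables in a topological order of
the circuit. We also introduce variables $y_i^b$ for $1\leq i\leq m$, listed
with repetitions as $v_1,\ldots,v_q$, and \emph{clock variables}
$c_0,\ldots,c_q$. The actions are:
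\begin{itemize}
\item $\emptyset\Rightarrow\ol{u_j}$ and $\emptyset\Rightarrow\ol{v_j}$, for
all $j$;
\item $g^a,h^b\Rightarrow k^{k(a,b)}$, for each gate $k$ with arguments $g,h$
and all bits $a,b$;
\item $c_0,o_i^b\Rightarrow y_i^b$ and $\ol{c_0},y_i^b\Rightarrow x_i^b$, for
all $i$ and $b$;
\item $c_{j-1},\ol{u_j}\Rightarrow c_j$ and
$\ol{c_{j-1}},\ol{v_j}\Rightarrow\ol{c_j}$, for $1\leq j\leq q$;
\item $c_q\Rightarrow\ol{c_0}$ and $\ol{c_q}\Rightarrow c_0$.
\end{itemize}
Initially only $c_0$ and the variables $x_i^{\alpha_i}$ are true. The goal is
$x_1^1$.

One iteration of $f$ is simulated as follows. Evaluate the gates, copy the
outputs to the $y_i^b$, clear the node variables, set $c_1,\ldots,c_q$ and clear
$c_0$. Then copy the $y_i^b$ to the inputs, clear them, clear $c_1,\ldots,c_q$
and set $c_0$. So there is a plan if some iterate has first bit $1$.

For the converse, consider any sequence of steps. In every state at most one
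clock variable can change, so the clock runs through the cycle just described.
Call a maximal interval in which $c_0$ is true a \emph{high phase}, and one in
which it is false a \emph{low phase}.

Suppose that $c_j$, $j\geq 1$, becomes true in a high phase. By induction on
$j$, the variables $u_1,\ldots,u_j$ are false just before that step, and stay
false up to and including the first state of the next low phase. This is
because an action setting $u_j$ requires $\ol{c_0}$ or an earlier node
variable. Hence all node variables are false when a low phase begins.
Similarly, all $y_i^b$ are false when a high phase begins.

Number the high phases $t=0,1,\ldots$ and argue by induction on the steps. In
high phase $t$, no input variable is set, every true node variable is correct
for the input $f^t(\alpha)$, and every true $y_i^b$ is correct for
$f^{t+1}(\alpha)$. In the next low phase, no $y_i^b$ is set, and all true node
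variables and all true $y_i^b$ are correct for $f^{t+1}(\alpha)$. So $x_1^1$
can be true only if some iterate has first bit $1$. \eop

\begin{theorem}\label{thm:tri}
Let $k\geq 0$.

\smallskip\noindent
(A) If $k=0$, the problem $\PE_k$ is in $\mathrm{P}$.

\smallskip\noindent
(B) If $k=1$, the problem $\PE_k$ is $\mathrm{NP}$-complete.

\smallskip\noindent
(C) If $k\geq 2$, the problem $\PE_k$ is $\mathrm{PSPACE}$-complete.
\end{theorem}
\pf For $k=0$, a plan exists exactly when each goal literal is in $s_0$ or is
the effect of an action. Claim (B) follows from Theorem~\ref{thm:short} and
Lemma~\ref{lem:np}. A plan can always be guessed one step at a time in
polynomial space, so (C) follows from Savitch's theorem and
Lemma~\ref{lem:pspace}. \eop

\section{The Case of Sequential Plans}\label{sec:seq}

Following the terminology of \cite{rhn06}, a \emph{disabling cycle} is a
sequence of $r\geq 2$ actions $p_i\Rightarrow e_i$ whose effects are on distinct
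variables and satisfy $e_{i+1}=\ol{p_i}$, with indices taken modulo $r$. An
application of an action is \emph{delayed} if its precondition is tested at one
moment and its effect takes place later. Remembering the outcome of the test
takes one auxiliary bit.

\begin{theorem}\label{thm:seq}
Suppose that an instance with $n$ variables and at most one precondition per
action has a sequential plan.
\begin{enumerate}
\item The goal can be reached by $O(n^8)$ actions applied one at a time, with
at most one delayed action pending at any moment.
\item If the instance has no disabling cycle, it has a sequential plan of size
$O(n^8)$.
\end{enumerate}
\end{theorem}
\pf Take the plan given by Theorem~\ref{thm:short} and consider one of its
steps. Choose one applicable action for each literal that becomes true. Draw an
arrow from an action to another chosen action whose effect is the complement of
its precondition. Each action has at most one outgoing arrow, so the cycles
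formed by the arrows are disjoint and no arrow leaves a cycle. They are
disabling cycles.

We first apply the actions that lie on no cycle, in an order that respects the
arrows. In case (2) this completes the step. For each cycle $a_1,\ldots,a_r$,
we test the precondition of $a_1$, apply $a_2,\ldots,a_r$ in this order, and
then carry out the effect of $a_1$. Every precondition is tested before it is
destroyed. \eop

\section{Discussion}

We determined the complexity of plan existence with single-effect actions under
the step semantics, for every bound on the number of preconditions. The
boundary case of one precondition is NP-complete because plans of polynomial
size always suffice. We have not tried to optimize the exponent.

The goal in Theorem~\ref{thm:short} may be a complete state, so the theorem
also bounds distances in Boolean networks under generalized asynchronous
updating. Suppose that each local function $f_i$ becomes a disjunction of
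literals or a constant when $x_i=0$, and a conjunction of literals or a
constant when $x_i=1$. Then every state reachable from a given state is
reachable from it with $O(n^8)$ changes of value.

Whether sequential $\STR$ is in NP remains open. Our argument needs
simultaneous moves whenever a chain of pushed tokens closes up, in
Lemma~\ref{lem:push} and in the contracted systems of Lemma~\ref{lem:thin}. In
the sequential setting such a chain can be a deadlock. Our results do restrict
what a negative answer could look like. By Theorem~\ref{thm:seq}, instances
whose shortest sequential plans are superpolynomial must contain disabling
cycles, and a single auxiliary bit makes their plans short. By
Theorem~\ref{thm:tri}, unless $\mathrm{NP}=\mathrm{PSPACE}$, a PSPACE-hardness
reduction for the sequential problem must produce some unsolvable instances
that become solvable when actions are applied simultaneously.

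\end{document}
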